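\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\E{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf 1}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\large\textbf{Optimal strong approximation for random walks on compact groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Let $S_k$ be a random walk on a compact group with a bi-invariant metric, let $\Delta_k$ be the $p$-Wasserstein distance of its distribution from the Haar measure, and let $f$ be a $p$-H\"older function of mean zero. Assuming $\sum \Delta_k<\infty$, Borda approximated $\sum_{k\le N} f(S_k)$ by a time-changed Wiener process with error $o(N^{5/12+\varepsilon})$. Under the same assumption we obtain the error $O(\log N)$ with no time change. This is optimal whenever the limiting variance is positive. We also show that the sharp condition for the central limit theorem and the law of the iterated logarithm is $\sum \Delta_k^2<\infty$, and that for $\Delta_k\ll k^{-\beta}$, $1/2<\beta<1$, the best general exponent in the error is $1-\beta$. The main tool is a Koml\'os--Major--Tusn\'ady type theorem for martingales, proved by correcting the Skorokhod embedding with a predictable random rotation.
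\end{abstract}

\section{Introduction}

Let $G$ be a compact group whose topology is induced by a bi-invariant metric $d$, and let $\mu$ be its normalized Haar measure. Let $X_1,X_2,\dots$ be i.i.d.\ elements of $G$ with distribution $\nu$, and put $S_k=X_1X_2\cdots X_k$. Berger and Evans \cite{BE} showed that the sequence $S_k$ is almost surely (a.s.) equidistributed unless $\nu$ is carried by a proper closed subgroup. We are concerned with the fluctuations of the sums $\sum_{k=1}^N f(S_k)$.

Fix $0<p\le 1$. Let $\mathcal F_p$ be the class of real $p$-H\"older functions on $G$ with $\int_G f\,\mathrm d\mu=0$, and measure the speed of the walk by the Wasserstein distances $\Delta_k=W_p(\nu^{*k},\mu)$. The limiting variance is
\begin{equation}\label{sigma}
\sigma^2=\E f(U)^2+2\sum_{k=1}^\infty \E f(U)f(US_k),
\end{equation}
where $U$ has distribution $\mu$ and is independent of the steps. The following is the main result of \cite{BO}.

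\begin{thmletter}[Borda \cite{BO}]\label{thmBorda}
If $\sum_k\Delta_k<\infty$ and $f\in\mathcal F_p$, then $\sum_{k=1}^Nf(S_k)$ satisfies the central limit theorem (CLT) and the law of the iterated logarithm (LIL) with variance $\sigma^2$. If $\sigma>0$, it can be approximated a.s.\ by $W(s(N))$ with error $o(N^{5/12+\varepsilon})$ for every $\varepsilon>0$, where $W$ is a Wiener process and $s(N)=\sigma^2N+o(N)$ is deterministic.
\end{thmletter}

Borda expected that the exponent $5/12$ could be lowered, and conjectured that the condition $\sum_k\Delta_k<\infty$ is best possible for the CLT and the LIL. We determine the exact order of the error and the correct condition. In all statements $W$ is a standard Wiener process, and the probability space is extended when necessary.

\begin{thm}\label{thmLOG}
Assume that $\sum_k\Delta_k<\infty$, and let $f\in\mathcal F_p$. If $\sigma>0$, then there exists $W$ such that
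\begin{equation}\label{lograte}
\sum_{k=1}^Nf(S_k)=\sigma W(N)+O(\log N)\qquad\textrm{a.s.},
\end{equation}
whereas every choice of $W$ satisfies
\begin{equation}\label{loglower}
\limsup_{N\to\infty}\frac{\big|\sum_{k=1}^Nf(S_k)-\sigma W(N)\big|}{\log N}\ge\frac{\sigma^2}{4\|f\|_\infty}\qquad\textrm{a.s.}
\end{equation}
If $\sigma=0$, then the sums $\sum_{k=1}^Nf(S_k)$ are a.s.\ bounded.
\end{thm}

\begin{thm}\label{thmSQUARE}
Assume that $\sum_k\Delta_k^2<\infty$, and let $f\in\mathcal F_p$. Then the series \eqref{sigma} converges absolutely, $N^{-1/2}\sum_{k=1}^Nf(S_k)\overset{d}{\to}\mathcal N(0,\sigma^2)$, and there exists $W$ such that
\[ \sum_{k=1}^Nf(S_k)=\sigma W(N)+o\big(\sqrt{N\log\log N}\big)\qquad\textrm{a.s.} \]
In particular, $\limsup_{N\to\infty}(2N\log\log N)^{-1/2}\sum_{k=1}^Nf(S_k)=\sigma$ a.s.
\end{thm}

Thus the conjecture in \cite{BO} is false. Square summability, on the other hand, is sharp (Proposition \ref{propSHARP}). Polynomial rates between the two conditions are treated in Theorem \ref{thmPOLY}.

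The rate \eqref{lograte} is the one found by Koml\'os, Major and Tusn\'ady \cite{KMT} for i.i.d.\ variables. Merlev\`ede and Rio \cite{MR} extended it to geometrically ergodic Markov chains, using regeneration. For functions of i.i.d.\ sequences and for random iterates, small powers of $N$ were obtained by Berkes, Liu and Wu \cite{BLW} and by Cuny, Dedecker and Merlev\`ede \cite{CDM1}, and powers of $\log N$ in \cite{CDM2}. These works need the influence of the remote past to fade when the later innovations are kept fixed. Neither mechanism is available here: $\nu^{*k}$ may be singular for all $k$, and two walks with the same steps stay at a constant distance. Results under weak dependence conditions that also cover non-irreducible chains, such as those of Dedecker, Merlev\`ede and Rio \cite{DMR}, do not go below $N^{1/4}$.

The closest result to Theorem \ref{thmSQUARE} that we know of is due to Jin \cite{JI}. It gives the CLT for general Markov chains, from almost every starting point, under a condition which here reads $\sum_k\Delta_k/\sqrt k<\infty$. The proof verifies the criterion of Maxwell and Woodroofe \cite{MW} and applies \cite{CM}; the same criterion yields the LIL \cite{CU}. For commutative groups, spectral conditions giving the CLT from almost every point are found in \cite{DL,CP}. Our condition is strictly weaker than Jin's, as $\Delta_k=k^{-1/2}/\log k$ shows. Moreover, Theorem \ref{thmSQUARE} holds on every $G$ and from every starting point, since $\mathcal F_p$ is translation invariant.

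To prove Theorem \ref{thmLOG} we approximate the sum by a martingale, following Gordin and Lif\v sic \cite{GL}, and write the martingale as $B(\tau_k)$ with a Wiener process $B$ and stopping times $\tau_k$. The usual comparison of $B(\tau_k)$ with $B(\sigma^2k)$ costs about $k^{1/4}$. We construct a different Wiener process instead. Whenever the clock $\tau$ gains time over a dyadic interval, we remove the same amount of variance from an interval of equal length in the future. Before that interval is reached, the deficit is moved on to one twice as long. Each move is a small rotation of Gaussian variables that have not yet been used. That predictable rotations preserve Gaussian measure is a known principle, see \"Ust\"unel and Zakai \cite{UZ}. The point here is that the errors made at different scales are almost orthogonal.

The construction needs the quadratic variation of the martingale to have fluctuations of square root size. We prove this by using martingales in both directions of time, an idea due to Lyons and Zheng \cite{LZ}. To pass from the stationary walk to $S_k$ we replace a long product of steps by a nearby uniform variable, as in Schatte \cite{SCH} and Borda \cite{BO}.

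Section \ref{secmain} contains the notation and the remaining statements. The martingale theorem is proved in Section \ref{secmart}, the results on general groups in Section \ref{secwalk}, and the examples are constructed in Section \ref{secex}.

\section{Main results}\label{secmain}

\subsection{Definitions and notation}

As in \cite{BO}, $W_p(\nu_1,\nu_2)$ is the minimum of $\E\,d(X,X')^p$ over all couplings $(X,X')$ of $\nu_1$ and $\nu_2$, with no exponent $1/p$. The sequence $\Delta_k$, $k\ge0$, is nonincreasing. We write $D_n=\sum_{0\le k<n}\Delta_k$.

Intervals of indices consist of integers, and $|I|$ is the cardinality of $I$. A \textit{dyadic interval} is one of the form $(r2^j,(r+1)2^j]$ with integers $r,j\ge0$. The \textit{blocks} are the intervals $H_m=(2^m,2^{m+1}]$, $m\ge0$. For integers $n,t\ge1$ let $\mathcal D_n(t)$ be the family of dyadic intervals $I\subseteq[1,n]$ such that $I\subseteq(t-6|I|,t]$. It has at most $6$ members of each length, and it is empty for $t>7n$.

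We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $\|\cdot\|_\infty$ for the supremum norm of a function on $G$, and $|c|_q$ for the $\ell^q$ norm of a sequence $c$. For finitely supported $c$ we put $|c|_{\var}=\sum_{k\in\mathbb Z}|c_{k+1}-c_k|$, so that $|c|_\infty\le|c|_{\var}$.

\subsection{Polynomial rates and optimality}

\begin{thm}\label{thmPOLY}
Assume that $\Delta_k\ll k^{-\beta}$ with some $1/2<\beta<1$, and let $f\in\mathcal F_p$. For every $\varepsilon>0$ there exists $W$ such that
\[ \sum_{k=1}^Nf(S_k)=\sigma W(N)+O\big(N^{1-\beta+\varepsilon}\big)\qquad\textrm{a.s.} \]
\end{thm}

For example, let $\nu$ be uniform on the points $\pm\alpha_1,\dots,\pm\alpha_r$ of the torus $\mathbb R^s/\mathbb Z^s$, where the vectors $\alpha_i$ form a badly approximable system. Then $\Delta_k\asymp k^{-pr/(2s)}$ by \cite{BO}. The error is therefore $O(\log N)$ if $pr>2s$, and $O(N^{1-pr/(2s)+\varepsilon})$ if $s<pr\le2s$.

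Call a positive nonincreasing sequence $\delta_k$ \textit{regular} if the ratios $\delta_{2k}/\delta_k$ are bounded away from both $0$ and $1$.

\begin{prop}\label{propSHARP} Let $0<p\le1$.
\begin{enumerate}
\item[(i)] For every regular sequence with $\sum_k\delta_k^2=\infty$ there exist a commutative $G$, a walk with $\Delta_k\ll\delta_k$ and an $f\in\mathcal F_p$ such that $N^{-1/2}|\sum_{k=1}^Nf(S_k)|\to\infty$ in probability, and
\[ \limsup_{N\to\infty}\frac{|\sum_{k=1}^Nf(S_k)|}{\sqrt{2N\log\log N}}=\infty\qquad\textrm{a.s.} \]
\item[(ii)] For every $1/2<\beta<1$ there exist $G$, a walk with $\Delta_k\ll k^{-\beta}$ and an $f\in\mathcal F_p$ such that $\sigma=0$ and $\limsup_{N\to\infty}N^{\beta-1}\sum_{k=1}^Nf(S_k)>0$ a.s.
\end{enumerate}
\end{prop}

By (ii), the exponent $1-\beta$ in Theorem \ref{thmPOLY} cannot be lowered. We do not know whether the factor $N^\varepsilon$ can be removed, or what the best exponent is in this range if only functions with $\sigma>0$ are considered.

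\subsection{A strong approximation theorem for martingales}

\begin{thm}\label{thmMART}
Let $Y_1,Y_2,\dots$ be uniformly bounded martingale differences, and let $\sigma>0$. Assume that there is a constant $A$ such that
\begin{equation}\label{hyp}
\Big\|\sum_kc_k(Y_k^2-\sigma^2)\Big\|_q\le A\big(\sqrt q\,|c|_2+q\,|c|_{\var}\big)
\end{equation}
for all $q\ge2$ and every real sequence $c$ supported in a single block $H_m$. Then there exists $W$ such that $\sum_{k=1}^NY_k=\sigma W(N)+O(\log N)$ a.s.
\end{thm}

By summation by parts and Azuma's inequality, \eqref{hyp} holds whenever $Y_k^2-\sigma^2$ is the sum of a bounded martingale difference and the increment of a bounded sequence. In particular, Theorem \ref{thmMART} contains the theorem of \cite{KMT} for bounded i.i.d.\ variables, which is not used in its proof.

\section{Martingales}\label{secmart}

\subsection{Predictable rotations}

For a positive weight $\rho$ on a finite set, $\ell^2(\rho)$ has the norm $|\phi|_\rho=(\sum_u\rho(u)\phi(u)^2)^{1/2}$. The norms $|\cdot|_1$ and $|\cdot|_\infty$ are always unweighted.

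\begin{lem}\label{lemrot}
Let $\Lambda$ be a finite set, and let $\rho,\rho':\Lambda\to[1/2,2]$ have the same sum. There is a linear isometry $R:\ell^2(\rho)\to\ell^2(\rho')$, depending continuously on $\rho$ and $\rho'$, which fixes the constant functions and satisfies
\[ |R\phi-\phi|_q\le C_0|\rho-\rho'|_\infty|\phi|_q\qquad(q=1,\infty) \]
with an absolute constant $C_0$.
\end{lem}

\begin{proof}
Let $s$ be the common sum, $\langle\phi,\psi\rangle=s^{-1}\sum_u\rho'(u)\phi(u)\psi(u)$, and $a=\sqrt{\rho/\rho'}$. Multiplication by $a$ is an isometry from $\ell^2(\rho)$ to $\ell^2(\rho')$, and both $a$ and $1$ are unit vectors for $\langle\cdot,\cdot\rangle$. Follow this multiplication by the reflection in $a^\perp$, and then by the reflection in $(a+1)^\perp$. The resulting isometry $R$ acts on the constant function as $1\mapsto a\mapsto-a\mapsto1$. Its matrix is
\[ R(u,v)=a(u)\one_{\{u=v\}}+\frac{\rho'(v)a(v)}{s}\left(2a(v)-\frac{(a(u)+1)(a(v)+1)}{1+\langle a,1\rangle}\right). \]
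With $\varepsilon=|\rho-\rho'|_\infty$ we have $a=1+O(\varepsilon)$, so the expression in large parentheses is $O(\varepsilon)$. Since $s\ge|\Lambda|/2$, all absolute row and column sums of $R-\mathrm{Id}$ are $O(\varepsilon)$.
\end{proof}

The next lemma is the core of the paper.

\begin{lem}\label{lemgauss}
There is an absolute constant $0<\kappa\le1/4$ with the following property. Let $\xi_1,\dots,\xi_{3n}$ be standard normal variables adapted to a filtration $(\mathcal G_k)$, with $\xi_k$ independent of $\mathcal G_{k-1}$. For $1\le k\le n$ let $w_k>0$ be $\mathcal G_{k-1}$-measurable. Put $\eta(I)=\sum_{k\in I}(w_k-1)$, and let $\mathcal E$ be the event that
\[ \sum_{I\in\mathcal D_n(t)}\frac{\eta(I)^2}{|I|}\le\kappa\qquad\textrm{for all }t. \]
Then there are i.i.d.\ standard normal variables $\zeta_1,\dots,\zeta_n$, independent of $\mathcal G_0$, such that for all $t\le n$ and $x>0$,
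\[ \Pr\Big(\mathcal E\cap\Big\{\Big|\sum_{k\le t}(\sqrt{w_k}\,\xi_k-\zeta_k)\Big|>x\Big\}\Big)\le2e^{-x^2/2}. \]
\end{lem}

\begin{proof}
\textit{Step 1: moving the variance.} For a dyadic interval $I$ let $I^+=I+2|I|$ be its translate by $2|I|$. For any interval $I$ let $e_I=\one_I/|I|$. For each dyadic $J\subseteq[1,n]$ define a function on $[1,3n]$ by
\[ \Theta_J=\begin{cases}\eta(J)e_J-\eta(J)e_{J^+}&\textrm{if }|J|=1,\\ \eta(J')e_{(J')^+}+\eta(J'')e_{(J'')^+}-\eta(J)e_{J^+}&\textrm{if $J$ has halves }J',J''.\end{cases} \]
It has sum zero and is supported in the window $J^\sharp=[\max J,\max J+2|J|]$. Every point lies in at most $3$ windows $J^\sharp$ with a given $|J|$. Put $\varepsilon_J=|\Theta_J|_\infty$. If $|J|>1$, then $\varepsilon_J$ is at most the larger of $|\eta(J')|/|J'|$ and $|\eta(J'')|/|J''|$. If moreover $t\in J^\sharp$, then $J',J''\in\mathcal D_n(t)$. Treating singletons in the same way, we get on $\mathcal E$
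\begin{equation}\label{budget}
\sum_{J:\,t\in J^\sharp}|J|\varepsilon_J^2\le3\kappa\qquad\textrm{for all }t.
\end{equation}

Order the intervals $J$ by increasing $\max J$, breaking ties by increasing length. Let $J_1,\dots,J_r$ be the longest initial segment of this list for which \eqref{budget} holds with the sum restricted to that segment. On $\mathcal E$ this is the whole list. Write $\varepsilon_i=\varepsilon_{J_i}$. By the Cauchy--Schwarz inequality, for every $u$,
\begin{equation}\label{small}
\sum_{i:\,u\in J_i^\sharp}\varepsilon_i\le\Big(3\kappa\cdot3\sum_{j\ge0}2^{-j}\Big)^{1/2}=\sqrt{18\kappa}.
\end{equation}
For small $\kappa$, the weights $\rho_i=1+\Theta_{J_1}+\dots+\Theta_{J_i}$ therefore take values in $[1/2,2]$. Put $\rho=\rho_r$. On $\mathcal E$ the sum telescopes to
\[ \rho=1+\sum_{k\le n}(w_k-1)\one_{\{k\}}-\sum_I\eta(I)e_{I^+}, \]
where $I$ runs over the maximal dyadic subintervals of $[1,n]$. Such an $I$ is the left half of a dyadic interval extending beyond $n$, so $I^+$ lies to the right of $n$. Hence
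\begin{equation}\label{rhow}
\rho(k)=w_k\qquad(1\le k\le n)\quad\textrm{on }\mathcal E.
\end{equation}

\textit{Step 2: the new Gaussian variables.} Let $R_i:\ell^2(\rho_{i-1})\to\ell^2(\rho_i)$ be the isometry of Lemma \ref{lemrot} on $J_i^\sharp$, extended by the identity outside $J_i^\sharp$. Put $R=R_r\cdots R_1$. Only the intervals with $\max J\le k$ affect coordinate $k$. Their operators, and whether they belong to the segment, are determined by the $w_j$ with $j\le k$. Thus for any deterministic $\phi:[1,3n]\to\mathbb R$, the coefficients $b_k=\sqrt{\rho(k)}\,(R\phi)(k)$ are predictable, and $\sum_kb_k^2=|\phi|_2^2$. Put $\zeta(\phi)=\sum_{k\le3n}b_k\xi_k$. Successive conditioning gives
\[ \E\Big(\exp\Big(\mathrm i\,\zeta(\phi)+\frac12\sum_kb_k^2\Big)\,\Big|\,\mathcal G_0\Big)=1, \]
that is, $\E(e^{\mathrm i\zeta(\phi)}\mid\mathcal G_0)=e^{-|\phi|_2^2/2}$. As $\zeta$ is linear in $\phi$, the variables $\zeta_k=\zeta(\one_{\{k\}})$ are i.i.d.\ standard normal and independent of $\mathcal G_0$.

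\textit{Step 3: the error.} Fix $t\le n$, and let $\chi=\one_{[1,t]}$ and $z_i=R_i\cdots R_1\chi-\chi$. We claim that always
\begin{equation}\label{claim}
|z_r|_\rho\le1.
\end{equation}
This will prove the lemma. Indeed, by \eqref{rhow}, on $\mathcal E$ we have
\[ \sum_{k\le t}(\zeta_k-\sqrt{w_k}\,\xi_k)=\sum_{k\le3n}\sqrt{\rho(k)}\,z_r(k)\xi_k. \]
The coefficients on the right are predictable and their squares sum to at most $1$, so the exponential supermartingale gives the stated tail bound.

We have $z_0=0$ and $z_i=R_iz_{i-1}+\omega_i$, where $\omega_i=R_i\chi-\chi$. Call $i$ \textit{active} if $t\in J_i^\sharp$. If $i$ is not active, then $\chi$ is constant on $J_i^\sharp$ and $\omega_i=0$. If $i$ is active, Lemma \ref{lemrot} gives
\[ |\omega_i|_\infty\le C_0\varepsilon_i,\qquad|\omega_i|_1\le C_0\varepsilon_i(t-\max J_i+1). \]
If $h\le i$ are both active, then $t-\max J_i\le t-\max J_h\le2|J_h|$. Hence
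\begin{equation}\label{omega}
|\omega_i|_1\le3C_0\varepsilon_i\min(|J_h|,|J_i|)\qquad(h\le i\textrm{ active}).
\end{equation}

The function $z_h-z_{h-1}-\omega_h=(R_h-\mathrm{Id})z_{h-1}$ is supported in $J_h^\sharp$ and bounded by $C_0\varepsilon_h|z_{h-1}|_\infty$. Summing over $h$ at a fixed point and using \eqref{small}, we see that $z_i^*=\max_{h\le i}|z_h|_\infty$ satisfies
\[ z_i^*\le C_0\sum_{h\le i\textrm{ active}}\varepsilon_h+C_0\sqrt{18\kappa}\,z_i^*. \]
For small $\kappa$ it follows that $|z_i|_\infty\le2C_0\sum_{h\le i\textrm{ active}}\varepsilon_h$. Since $R_i$ is an isometry,
\[ |z_i|_{\rho_i}^2-|z_{i-1}|_{\rho_{i-1}}^2=|z_i|_{\rho_i}^2-|z_i-\omega_i|_{\rho_i}^2\le4|z_i|_\infty|\omega_i|_1. \]
Summing over $i$ and using \eqref{omega}, we obtain
\[ |z_r|_\rho^2\ll\sum_{h,i\textrm{ active}}\varepsilon_h\varepsilon_i\min(|J_h|,|J_i|)\ll\sum_{i\textrm{ active}}|J_i|\varepsilon_i^2\le3\kappa. \]
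The middle inequality holds because there are at most $3$ active intervals of each length, and $\min(2^j,2^{j'})=2^{j/2}2^{j'/2}2^{-|j-j'|/2}$. All implied constants are absolute, so \eqref{claim} holds for small $\kappa$.
\end{proof}

\subsection{A Wiener process sampled at stopping times}

\begin{lem}\label{lemstop}
Let $B$ be a Wiener process with respect to a filtration $(\mathcal H_s)$, and let $\tau_0\le\dots\le\tau_n$ be finite stopping times. Let $L\le n$ be powers of $2$, with $n\ge2$. For $I=(u,v]$ put $a(I)=\tau_v-\tau_u-|I|$, and let $\mathcal E$ be the event that
\[ \sum_{I\in\mathcal D_n(t),\ |I|\ge L}\frac{a(I)^2}{|I|}\le\kappa L\qquad\textrm{for all }t. \]
Then there exists $W$, independent of $\mathcal H_{\tau_0}$, such that with an absolute constant $C$,
\[ \Pr\Big(\mathcal E\cap\Big\{\max_{k\le n}|B(\tau_k)-B(\tau_0)-W(k)|>C\sqrt{L\log n}\Big\}\Big)\le Cn^{-2}. \]
\end{lem}

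\begin{proof}
Let $n'=n/L$. The variables $T_k=(\tau_{kL}-\tau_0)/L$, $0\le k\le n'$, are stopping times for the filtration $\mathcal H'_s=\mathcal H_{\tau_0+Ls}$ of the Wiener process $B'(s)=L^{-1/2}(B(\tau_0+Ls)-B(\tau_0))$. We make their increments predictable by a short delay. Put $s_0=2$, and for $1\le k\le3n'$ put $s_k=s_{k-1}+w_k$, where
\[ w_k=\begin{cases}T_k-T_{k-1}&\textrm{if $k\le n'$ and }T_{k-1}+1/2\le T_k\le s_{k-1},\\1&\textrm{otherwise.}\end{cases} \]
By induction, $s_k$ is a stopping time and $w_k$ is measurable with respect to $\mathcal G_{k-1}:=\mathcal H'_{s_{k-1}}$. Hence $\xi_k=(B'(s_k)-B'(s_{k-1}))/\sqrt{w_k}$ is standard normal and independent of $\mathcal G_{k-1}$.

On $\mathcal E$ we have $|T_k-T_{k-1}-1|\le\sqrt\kappa\le1/2$. By induction, $w_k=T_k-T_{k-1}$ and $s_k=T_k+2$ for all $k\le n'$ on this event. By scaling, $\mathcal E$ is then contained in the event of Lemma \ref{lemgauss}, with $n'$ in place of $n$. Take the variables $\zeta_k$ of that lemma, and interpolate their partial sums by independent Brownian bridges to get a Wiener process $W'$. On $\mathcal E$, apart from an event of probability at most $2n^{-2}$,
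\[ \max_{k\le n'}|B'(s_k)-B'(2)-W'(k)|\le\sqrt{6\log n}. \]
With probability $1-O(n^{-2})$, both $B'$ and $W'$ oscillate by $O(\sqrt{\log n})$ on every subinterval of $[0,2n+2]$ of length $2$. On $\mathcal E$, for $kL\le i\le(k+1)L$ the time $(\tau_i-\tau_0)/L$ lies in $[s_k-2,s_k]$. Thus $W(s)=\sqrt L\,W'(s/L)$ has the required property.
\end{proof}

\subsection{Approximation by a Wiener process}\label{secglue}

We use two standard facts. The first is the Skorokhod embedding of martingales \cite[Theorem 14.16]{KA}. If $Y_k$ are martingale differences with $|Y_k|\le b_k$, we may realize them as $Y_k=B(\tau_k)-B(\tau_{k-1})$, where $B$ is a Wiener process and $0=\tau_0\le\tau_1\le\cdots$ are stopping times. Each $\tau_k$ is constructed as the exit time from a random interval, and $|B(s)-B(\tau_{k-1})|\le b_k$ on $[\tau_{k-1},\tau_k]$. By It\^o's formula,
\begin{equation}\label{ito}
Y_k^2-(\tau_k-\tau_{k-1})=2\int_{\tau_{k-1}}^{\tau_k}(B(s)-B(\tau_{k-1}))\,\mathrm dB(s).
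\end{equation}

The second is gluing. Let $n_1<n_2<\cdots$, and suppose that for each $i$ the vector $(Y_k)_{k\le n_{i+1}}$ has been coupled with a Wiener process $W_i$ independent of $(Y_k)_{k\le n_i}$. By the transfer theorem \cite[Theorem 6.10]{KA}, we can realize each $W_i$ on an extension of the original space as a function of $(Y_k)_{k\le n_{i+1}}$ and a new independent uniform variable. The $W_i$ are then independent, so their restrictions to $[0,n_{i+1}-n_i]$ can be concatenated into one Wiener process.

\begin{proof}[Proof of Theorem \ref{thmMART}]
We may assume that $\sigma=1$. Embed the martingale as above, and let $a_k=\tau_k-\tau_{k-1}-1$. The variables \eqref{ito} are martingale differences. Their conditional exponential moments of some fixed order are uniformly bounded, because $\tau_k-\tau_{k-1}$ is at most the exit time from a fixed interval. Bernstein's inequality and \eqref{hyp} give, for any $c$ supported in $[2,\infty)$,
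\begin{equation}\label{clock}
\Big\|\sum_kc_ka_k\Big\|_q\ll\sum_{m\ge0}\big(\sqrt q\,|c\one_{H_m}|_2+q\,|c\one_{H_m}|_{\var}\big).
\end{equation}

Put $n_i=\sum_{0\le j<i}2^{2^j}$. Fix a large $i$, and let $n=n_{i+1}-n_i=2^{2^i}$, so that $n_i\ge\sqrt n$. Let $q=4\log n$. We apply Lemma \ref{lemstop} to $\tau_{n_i},\dots,\tau_{n_i+n}$, with an $L\ge q$ to be chosen.

Fix $t\le7n$, and let $\mathcal I=\{I\in\mathcal D_n(t):|I|\ge L\}$ and $t'=n_i+t$. For a unit vector $y\in\mathbb R^{\mathcal I}$ consider
\[ c=\sum_{I\in\mathcal I}y_I|I|^{-1/2}\one_{I+n_i}. \]
As $\mathcal I$ has at most $6$ members of each length, $|c|_2\ll1$ and $|c\one_{H_m}|_{\var}\ll L^{-1/2}$. We use these bounds for the at most two blocks that meet $(t'/2,t']$. Any other block meeting the support of $c$ lies in $[1,t'/2]$, and it meets $I+n_i$ only if $|I|>t'/12$. For such blocks $|c\one_{H_m}|_2\ll\sqrt{2^m/t'}$ and $|c\one_{H_m}|_{\var}\ll1/\sqrt{t'}$. Since $t'\ge\sqrt n$ and $L\ge q$, \eqref{clock} yields
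\[ \Big\|\sum_{I\in\mathcal I}y_I\frac{a(I)}{\sqrt{|I|}}\Big\|_q\ll\sqrt q+\frac q{\sqrt L}+\frac{q\log t'}{\sqrt{t'}}\ll\sqrt q. \]
The unit sphere of $\mathbb R^{\mathcal I}$ has a $1/2$-net with at most $5^{|\mathcal I|}$ points, and $|\mathcal I|\ll q$. Taking the maximum over this net loses only a factor $2\cdot5^{|\mathcal I|/q}\ll1$. Therefore
\[ \Big\|\Big(\sum_{I\in\mathcal I}\frac{a(I)^2}{|I|}\Big)^{1/2}\Big\|_q\le C_1\sqrt q \]
with $C_1$ independent of $i$, $t$ and $L$.

Let $L$ be the least power of $2$ with $L\ge q$ and $\kappa L\ge e^2C_1^2q$. Then $L\ll\log n$, and Markov's inequality gives $\Pr(\mathcal E^c)\le7ne^{-q}=7n^{-3}$. Lemma \ref{lemstop} now provides $W_i$, independent of $(Y_k)_{k\le n_i}$, such that with probability $1-O(n^{-2})$,
\[ \max_{k\le n}|Y_{n_i+1}+\dots+Y_{n_i+k}-W_i(k)|\ll\log n\ll2^i. \]
Glue the processes $W_i$ together. By the Borel--Cantelli lemma, the total error at time $N\in(n_i,n_{i+1}]$ is a.s.\ $O(\sum_{j\le i}2^j)=O(\log N)$.
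\end{proof}

\section{Random walks on general compact groups}\label{secwalk}

Since $d^p$ is again a bi-invariant metric, we assume in this section that $p=1$. We also assume that $\sum_k\Delta_k^2<\infty$ and that $f$ has Lipschitz constant $\|f\|_{\Lip}\le1$. Implied constants may depend on $G$, $d$ and $\nu$.

Let $P\phi(x)=\E\phi(xX_1)$ and $P^*\phi(x)=\E\phi(xX_1^{-1})$. These operators are adjoint on $L^2(\mu)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. By bi-invariance, every Lipschitz $\phi$ of mean zero satisfies
\begin{equation}\label{basic}
\|P^k\phi\|_{\Lip}\le\|\phi\|_{\Lip},\qquad\|P^k\phi\|_\infty\le\min(\|\phi\|_\infty,\Delta_k\|\phi\|_{\Lip}).
\end{equation}
The same holds for $P^*$, because inversion is an isometry that preserves $\mu$.

Let $(Z_k)_{k\in\mathbb Z}$ be the stationary Markov chain with transition operator $P$ and marginal distribution $\mu$. Its time reversal has transition operator $P^*$. By \eqref{basic} the chain is ergodic.

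\subsection{The variance and the quadratic variation}

\begin{lem}\label{lemvar}
Let $r(\delta)=2(\sum_{k\ge0}\min(\delta,\Delta_k)^2)^{1/2}$, which tends to $0$ as $\delta\to0$. If $\phi$ has mean zero, $\|\phi\|_{\Lip}\le1$ and $\|\phi\|_\infty\le\delta$, then the series \eqref{sigma} for $\phi$ converges absolutely, and $\|\sum_{k=1}^n\phi(Z_k)\|_2\le r(\delta)\sqrt n$ for all $n$.
\end{lem}

\begin{proof}
With $j=\lfloor k/2\rfloor$, \eqref{basic} gives
\[ |\langle\phi,P^k\phi\rangle|=|\langle(P^*)^j\phi,P^{k-j}\phi\rangle|\le\min(\delta,\Delta_j)^2. \]
Summing over $k$ proves both claims.
\end{proof}

Consequently $\sigma(\phi):=\lim_nn^{-1/2}\|\sum_{k=1}^n\phi(Z_k)\|_2$ exists and is a seminorm, and $\sigma=\sigma(f)$. For $n\ge1$ put
\[ g_n=\sum_{0\le k<n}P^kf,\qquad f_n=g_n-Pg_n=f-P^nf,\qquad Y_k=g_n(Z_k)-Pg_n(Z_{k-1}). \]
If $\sum_k\Delta_k<\infty$ we also allow $n=\infty$, with $P^\infty f=0$. We have $\|g_n\|_\infty\le D_n$, the $Y_k$ are stationary martingale differences, and
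\begin{equation}\label{gordin}
f_n(Z_k)=Y_k+Pg_n(Z_{k-1})-Pg_n(Z_k).
\end{equation}
Hence $\sigma_n:=\|Y_k\|_2=\sigma(f_n)$. By Lemma \ref{lemvar},
\begin{equation}\label{sigman}
|\sigma_n-\sigma|\le\sigma(P^nf)\le r(\Delta_n).
\end{equation}

Given $q\ge2$ and a finitely supported sequence $c$, consider the seminorm
\[ \mathcal S(F)=\Big\|\sum_kc_k\big(F(Z_k)-\E F(Z_k)\big)\Big\|_q. \]
The next estimate is a weighted form of an inequality of Peligrad, Utev and Wu \cite{PUW}.

\begin{lem}\label{lemPUW}
Assume that $\Delta_k\ll k^{-\beta}$ with $1/2<\beta\le1$. If $\ell\ge1$, $\|F\|_{\Lip}\le K$ and $\|F\|_\infty\le K\ell^{-\beta}$, then $\mathcal S(F)\ll K\ell^{1/2-\beta}\sqrt q\,|c|_2$.
\end{lem}

\begin{proof}
We may assume that $F$ has mean zero, so that $\|P^jF\|_\infty\ll K\max(\ell,j)^{-\beta}$. With $j$ running over $1,2,4,\dots$, we have
\[ F(Z_k)=\big(F(Z_k)-PF(Z_{k-1})\big)+\sum_j\big(P^jF(Z_{k-j})-P^{2j}F(Z_{k-2j})\big). \]
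The first term is a martingale difference. The term with index $j$ is a martingale difference when $k$ runs through a residue class modulo $j$. Apply Azuma's inequality in each class, and the Cauchy--Schwarz inequality to the sum over the classes. This gives
\[ \mathcal S(F)\ll\sqrt q\,|c|_2\Big(\|F\|_\infty+\sum_j\sqrt j\,\|P^jF\|_\infty\Big), \]
and the claim follows.
\end{proof}

\begin{lem}\label{lemQV}
\begin{enumerate}
\item[(i)] If $\sum_k\Delta_k<\infty$ and $n=\infty$, then for all $q\ge2$ and all finitely supported $c$,
\[ \Big\|\sum_kc_k(Y_k^2-\sigma^2)\Big\|_q\ll\sqrt q\,|c|_2+|c|_{\var}. \]
\item[(ii)] Assume that $\Delta_k\ll k^{-\beta}$ with $1/2<\beta<1$. Let $n$ be a power of $2$, and $D=n^{1-\beta}$. For all $q\ge2$ and all intervals $I$ with $|I|\ge D^2$,
\[ \Big\|\sum_{k\in I}Y_k\Big\|_q\ll_q\sqrt{|I|},\qquad\Big\|\sum_{k\in I}(Y_k^2-\sigma_n^2)\Big\|_q\ll_qD\sqrt{|I|}. \]
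\end{enumerate}
\end{lem}

\begin{proof}
In case (i) put $\beta=1$, and in case (ii) put $c=\one_I$. In both cases $\Delta_\ell\ll\ell^{-\beta}$ and $D_\ell\ll\ell^{1-\beta}$. Write $g=g_n$. Squaring $g(Z_k)=Y_k+Pg(Z_{k-1})$ gives
\begin{equation}\label{Ysquare}
Y_k^2=\big(g^2-(Pg)^2\big)(Z_k)+\big(Pg(Z_k)^2-Pg(Z_{k-1})^2\big)-2Pg(Z_{k-1})Y_k.
\end{equation}
The last two terms have mean zero. Let $\ell$ run over the powers of $2$ less than $n$, and put
\[ u_\ell=\sum_{\ell\le k<2\ell}P^kf,\qquad v_\ell=\sum_{0\le k<\ell}(P^*)^kf. \]
Then $\|u_\ell\|_\infty\le\ell\Delta_\ell$ and $\|v_\ell\|_\infty\le D_\ell$, and both functions have Lipschitz constant at most $\ell$. Since $g=f+\sum_\ell u_\ell$,
\[ g^2-(Pg)^2=f_n(2g-f_n)=2f^2-f_n^2-2gP^nf+2\sum_\ell fu_\ell. \]
From $f=v_\ell-P^*v_\ell+(P^*)^\ell f$ and $u_\ell-Pu_\ell=P^\ell f-P^{2\ell}f$ we get $fu_\ell=F_\ell+F'_\ell$, where
\[ F_\ell=v_\ell Pu_\ell-u_\ell P^*v_\ell,\qquad F'_\ell=v_\ell(P^\ell f-P^{2\ell}f)+u_\ell(P^*)^\ell f. \]

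The functions $f^2$ and $f_n^2$ have bounded supremum and Lipschitz norms. Further, $\|F'_\ell\|_\infty\ll\ell^{1-2\beta}$ and $\|F'_\ell\|_{\Lip}\ll\ell^{1-\beta}$. If $n<\infty$, the function $gP^nf$ obeys the same bounds with $\ell=n$. By Lemma \ref{lemPUW}, the total contribution of all these functions is
\[ \ll\sqrt q\,|c|_2\Big(1+\sum_{j:\,2^j\le n}2^{j(3/2-2\beta)}\Big). \]
This is $\ll\sqrt q\,|c|_2$ in case (i). It is $\ll_qD\sqrt{|I|}$ in case (ii), because $3/2-2\beta<1-\beta$.

It remains to treat the functions $F_\ell$ and the last two terms of \eqref{Ysquare}. Putting $A_k=v_\ell(Z_k)u_\ell(Z_{k+1})$, we have
\begin{equation}\label{forback}
\begin{split}
F_\ell(Z_k)=(A_k-A_{k-1})&-v_\ell(Z_k)\big(u_\ell(Z_{k+1})-Pu_\ell(Z_k)\big)\\
&+u_\ell(Z_k)\big(v_\ell(Z_{k-1})-P^*v_\ell(Z_k)\big).
\end{split}
\end{equation}
The first term telescopes, the second is a martingale difference, and the third is a martingale difference in reversed time.

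In case (i) all three terms are $O(\ell\Delta_\ell)$. Summation by parts and Azuma's inequality give $\mathcal S(F_\ell)\ll\ell\Delta_\ell(\sqrt q\,|c|_2+|c|_{\var})$, and $\sum_\ell\ell\Delta_\ell<\infty$ because $\ell$ runs over powers of $2$. The last two terms of \eqref{Ysquare} are bounded and are treated in the same way. This proves (i).

In case (ii) consider the three martingale difference sequences
\[ Y_k,\qquad u_\ell(Z_{k+1})-Pu_\ell(Z_k),\qquad v_\ell(Z_{k-1})-P^*v_\ell(Z_k). \]
Up to an error $O(D)$, their sums over $I$ are $\sum_{k\in I}\phi(Z_k)$, where $\phi$ is $f_n$, $u_\ell-Pu_\ell$ and $v_\ell-P^*v_\ell$, respectively. Each such $\phi$ has mean zero and $\|\phi\|_{\Lip}\le2$. By Lemma \ref{lemPUW} and $D\le\sqrt{|I|}$, the three sums have $L^q$ norm $\ll_q\sqrt{|I|}$. By Burkholder's inequality \cite[Theorem 2.10]{HH}, multiplying martingale differences by predictable factors bounded by $K$ multiplies the $L^q$ norm of their sum by at most $O_q(K)$. Hence \eqref{forback} gives
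\[ \mathcal S(F_\ell)\ll_q\ell^{2-2\beta}+\ell^{1-\beta}\sqrt{|I|}. \]
The sum over $\ell$ is $\ll_qD^2+D\sqrt{|I|}\ll D\sqrt{|I|}$, and the last two terms of \eqref{Ysquare} obey the same bound.
\end{proof}

\subsection{Approximation by a Wiener process}

For every $m\ge0$ construct a variable $U_m$ with distribution $\mu$ such that $\E\,d(S_{2^m},U_m)=\Delta_{2^m}$. We take $U_m$ to be a function of $S_{2^m}$ and an auxiliary variable $V_m$, where the $V_m$ are independent of each other and of the steps. For $k\in H_m$ put $S_k^*=U_mX_{2^m+1}\cdots X_k$, so that $d(S_k,S_k^*)=d(S_{2^m},U_m)$. Given a value $n=n(m)$ for each block, let $Y_1^*=0$ and
\[ Y_k^*=g_n(S_k^*)-Pg_n(S_k^*X_k^{-1})\qquad(k\in H_m). \]
These are martingale differences for the filtration generated by $X_1,\dots,X_k$ and all the $V_m$. Within each block they have the same joint distribution as the stationary variables $Y_k$. As in \eqref{gordin}, for $N\in H_m$ we have
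\begin{equation}\label{restart}
\Big|\sum_{2^m<k\le N}(f(S_k)-Y_k^*)\Big|\le2D_n+2^m\|P^nf\|_\infty+2^md(S_{2^m},U_m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmLOG}]
Let $\sigma>0$, and take $n=\infty$ in every block. Since $\sum_m2^m\Delta_{2^m}<\infty$, the series $\sum_m2^md(S_{2^m},U_m)$ converges a.s. Thus \eqref{restart} gives $\sum_{k\le N}(f(S_k)-Y_k^*)=O(\log N)$ a.s. By Lemma \ref{lemQV} (i), Theorem \ref{thmMART} applies to $Y_k^*$, and \eqref{lograte} follows.

For \eqref{loglower} we use the argument of Erd\H os and R\'enyi \cite{ER}. Fix $b>0$. By the Gaussian tail estimate and the Borel--Cantelli lemma, the largest increment of $W$ over consecutive integer intervals of length $\lfloor b\log N\rfloor$ in $[N,2N]$ is a.s.\ at least $(\sqrt{2b}-o(1))\log N$. The increment of $\sum f(S_k)$ over such an interval is at most $b\|f\|_\infty\log N$. So the upper limit in \eqref{loglower} is at least $(\sigma\sqrt{2b}-b\|f\|_\infty)/2$. Choose $b=\sigma^2/(2\|f\|_\infty^2)$.

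If $\sigma=0$, then $g=g_\infty$ satisfies $g(xy)=Pg(x)$ for $\mu\times\nu$-almost all $(x,y)$. By continuity this holds for all $x\in G$ and all $y$ in the support of $\nu$. Hence $\sum_{k=1}^Nf(S_k)=Pg(1)-Pg(S_N)$ a.s., which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPOLY}]
We may assume that $\varepsilon<\beta-1/2$. In the block $H_m$ take $n=2^m$, and write $D=n^{1-\beta}$. The right hand side of \eqref{restart} has expectation $O(D)$, so it is a.s.\ $O(Dn^\varepsilon)$. It is therefore enough to approximate $\sum_kY_k^*$. By \eqref{sigman},
\[ |\sigma_n-\sigma|\ll n^{1/2-\beta}=D/\sqrt n. \]
If $\sigma=0$, Doob's inequality shows that the maximal partial sum of the $Y_k^*$ in $H_m$ has $L^2$ norm $O(D)$. It is then a.s.\ $O(Dn^\varepsilon)$, and we are done.

Let $\sigma>0$, so that $\sigma_n\asymp1$ for large $m$. Embed the martingale as in Section \ref{secglue}. Let $I=(u,v]\subseteq H_m$ with $|I|\ge D^2$. The integrand in \eqref{ito} is $O(D)$. The Burkholder--Davis--Gundy and Doob inequalities give
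\[ \Big\|\tau_v-\tau_u-\sum_{k\in I}(Y_k^*)^2\Big\|_q\ll_qD\big\|\sqrt{\tau_v-\tau_u}\big\|_q\ll_qD\Big\|\sum_{k\in I}Y_k^*\Big\|_q. \]
By Lemma \ref{lemQV} (ii), we conclude that $\|\tau_v-\tau_u-\sigma_n^2|I|\|_q\ll_qD\sqrt{|I|}$.

Apply Lemma \ref{lemstop} to the Wiener process $B(\sigma_n^2s)/\sigma_n$ and the stopping times $\tau_k/\sigma_n^2$, $n\le k\le2n$. Take for $L$ the least power of $2$ exceeding $D^2n^{2\varepsilon}$; then $L\le n$. The square root of each sum in the definition of $\mathcal E$ has $L^q$ norm $\ll_qD\log n$. For a fixed $q>3/\varepsilon$ we get $\Pr(\mathcal E^c)\ll n(n^{-\varepsilon}\log n)^q\ll n^{-2}$. Thus, with probability $1-O(n^{-2})$, the partial sums in $H_m$ are within $O(Dn^\varepsilon\sqrt{\log n})$ of $\sigma_nW_m$, where $W_m$ is a Wiener process independent of $(Y_k^*)_{k\le n}$. Replacing $\sigma_n$ by $\sigma$ costs a further $O(D\sqrt{\log n})$, with the same probability. Gluing and the Borel--Cantelli lemma prove the theorem with $2\varepsilon$ in place of $\varepsilon$.
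\end{proof}

\subsection{Square summable distances}

\begin{proof}[Proof of Theorem \ref{thmSQUARE}]
Absolute convergence was shown in Lemma \ref{lemvar}. By monotonicity, $\Delta_n=o(n^{-1/2})$ and $D_n=o(\sqrt n)$. Put $\Sigma_n(x)=\sum_{k=1}^nf(xS_k)$.

\textit{Step 1: the stationary CLT.} For fixed $\ell$, the martingale differences built from $g_\ell$ are stationary, ergodic and bounded, so they satisfy the CLT with variance $\sigma_\ell^2$. By \eqref{gordin} and Lemma \ref{lemvar}, their $n$th partial sum differs from $\sum_{k=1}^nf(Z_k)$ by at most $r(\Delta_\ell)\sqrt n+2D_\ell$ in $L^2$. Letting $n\to\infty$ and then $\ell\to\infty$, and using \eqref{sigman}, we get $n^{-1/2}\sum_{k=1}^nf(Z_k)\overset d\to\mathcal N(0,\sigma^2)$. As second moments are bounded, the convergence also holds in the metric $W_1$ on $\mathbb R$.

\textit{Step 2: a CLT uniform in the starting point.} For $y,y'\in G$, the function $\phi(z)=f(yz)-f(y'z)$ has mean zero, $\|\phi\|_\infty\le d(y,y')$ and $\|\phi\|_{\Lip}\le2$. By \eqref{basic},
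\[ \E\big(\Sigma_n(y)-\Sigma_n(y')\big)^2\le2\sum_{1\le k\le l\le n}\big|\E\,\phi(S_k)P^{l-k}\phi(S_k)\big|\le4nD_nd(y,y'). \]
Couple $xS_m$ with a uniform variable at mean distance $\Delta_m$, independently of the later steps. We obtain a variable $\Sigma'_n$, distributed as $\sum_{k=1}^nf(Z_k)$, such that
\begin{equation}\label{transfer}
\|\Sigma_{m+n}(x)-\Sigma_m(x)-\Sigma'_n\|_2\le2\sqrt{nD_n\Delta_m}.
\end{equation}
For $n\le m$ this and Lemma \ref{lemvar} give $\|\Sigma_{m+n}(x)-\Sigma_m(x)\|_2\ll\sqrt m$. Summing over blocks,
\begin{equation}\label{unifvar}
\sup_x\|\Sigma_n(x)\|_2\ll\sqrt n.
\end{equation}
Now take $m=\lceil\varepsilon n\rceil$ in \eqref{transfer}. Its right hand side is $o(\sqrt n)$. By \eqref{unifvar} and the Markov property, $\Sigma_m(x)$ and $\Sigma_{m+n}(x)-\Sigma_n(x)$ have $L^2$ norm $O(\sqrt m)$. As $\varepsilon>0$ is arbitrary, Step 1 shows that the distribution of $\Sigma_n(x)/\sqrt n$ tends to $\mathcal N(0,\sigma^2)$ in $W_1$, uniformly in $x$. In particular, the CLT holds.

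\textit{Step 3: exponential moments.} By \eqref{unifvar}, for a large constant $C$ the number $a=C\sqrt n$ satisfies $a\ge\|f\|_\infty$ and $\Pr(|\Sigma_k(x)|>a)\le1/4$ for all $x$ and $k\le n$. Stopping when $|\Sigma_k(x)|$ first exceeds $2a$, we get $\Pr(\max_{k\le n}|\Sigma_k(x)|>2a)\le1/3$. The strong Markov property then yields
\begin{equation}\label{exptail}
\sup_x\Pr\Big(\max_{k\le n}|\Sigma_k(x)|>3jC\sqrt n\Big)\le3^{-j}\qquad(j\ge1).
\end{equation}
Let $\zeta$ be the standard normal variable obtained from $\Sigma_n(x)$ by the randomized quantile transform, and let $\gamma_n(x)=|\Sigma_n(x)/\sqrt n-\sigma\zeta|$. By Step 2, $\E\gamma_n(x)\to0$ uniformly in $x$. Together with \eqref{exptail}, this shows that for a small fixed $\lambda>0$,
\[ \theta(s):=\sup_{n\ge s}\sup_x\log\E e^{\lambda\gamma_n(x)}\to0\qquad(s\to\infty). \]

\textit{Step 4: the coupling.} Choose powers of two $K_m$ such that $K_m/\log m\to\infty$ and, for large $m$, $K_m\le m$ and $K_m\theta(2^m/m)\le\log m$. Split $H_m$ into $K_m$ pieces of length $n=2^m/K_m$. In each piece apply the quantile transform conditionally on the past. The resulting normal variables are independent. Scaling them by $\sqrt n$ and interpolating by independent Brownian bridges, we obtain a Wiener process $W$.

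Let $\Gamma_m$ be the sum of the $K_m$ normalized errors in $H_m$. Successive conditioning gives $\E e^{\lambda\Gamma_m}\le m$, so $\Pr(\lambda\Gamma_m>3\log m)\le m^{-2}$. By \eqref{exptail}, with probability $1-O(m^{-2})$ both the partial sums and $W$ oscillate by $O(\sqrt n\log m)$ on every piece of $H_m$. Hence the error accumulated in $H_m$ is a.s.
\[ O\big(\sqrt{2^m/K_m}\,\log m\big)=o\big(\sqrt{2^m\log m}\big). \]
Summing over the blocks finishes the proof.
\end{proof}

\section{Random walks on products of finite groups}\label{secex}

Both parts of Proposition \ref{propSHARP} use the same construction. Let $\delta_k$ be regular, and put $T_j=3^j$ and $a_j=\delta_{T_j}$ for $j\ge1$. Let $G_j$ be finite groups with uniform measures $\mu_j$. Let $\nu_j$ be probability measures on them such that
\begin{equation}\label{tv}
\|\nu_j^{*k}-\mu_j\|_{\mathrm{TV}}\ll e^{-ck/T_j}
\end{equation}
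uniformly in $j$ and $k$, with some $c>0$. Let $G=\prod_jG_j$ and $\nu=\prod_j\nu_j$. The formula $d(x,y)^p=\max\{a_j:x_j\ne y_j\}$ defines a bi-invariant ultrametric which induces the product topology. Coupling the coordinates separately and using regularity, we get
\[ \Delta_k\ll\sum_ja_je^{-ck/T_j}\ll\delta_k. \]
If $\phi_j:G_j\to[-1,1]$ have mean zero, then $f(x)=\sum_ja_j\phi_j(x_j)$ belongs to $\mathcal F_p$, because $\sum_{i\ge j}a_i\ll a_j$.

\begin{proof}[Proof of Proposition \ref{propSHARP} (i)]
Take $G_j=\{\pm1\}$ and $\phi_j(x)=x$. Let $\nu_j$ give mass $1/(2T_j)$ to $-1$. Then \eqref{tv} holds, and $\phi_j$ is an eigenfunction with eigenvalue $1-1/T_j$. Write $\sum_{k=1}^Nf(S_k)=A_N+R_N$, where $A_N$ is the contribution of the coordinates $j\le J$. The processes $A$ and $R$ are independent. By Theorem \ref{thmSQUARE} on a finite group, $A_N$ satisfies the CLT with variance
\[ s_J^2=\sum_{j\le J}a_j^2(2T_j-1), \]
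and $s_J\to\infty$ since $\sum_k\delta_k^2=\infty$. Conditioning on $R_N$, for every $K>0$ we get
\[ \limsup_{N\to\infty}\Pr\big(|A_N+R_N|\le K\sqrt N\big)\le K/s_J. \]
Letting $J\to\infty$ proves the first claim.

By the Hewitt--Savage zero-one law, the upper limit in the second claim is a.s.\ equal to a constant $\Lambda\le\infty$. Let $A'$ be a copy of $A$, independent of $A$ and $R$. Then $A'+R$ has the same distribution as $A+R$. Their difference $A-A'$ satisfies the LIL with variance $2s_J^2$, again by Theorem \ref{thmSQUARE}. Hence $2\Lambda\ge\sqrt2\,s_J$ for all $J$, and $\Lambda=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSHARP} (ii)]
Let $\delta_k=k^{-\beta}$. We use a persistent walk of the kind studied by Diaconis, Holmes and Neal \cite{DHN}. Writing $T=T_j$, let $G_j$ be the dihedral group of pairs $(y,s)\in\mathbb Z/T\mathbb Z\times\{\pm1\}$, with product $(y,s)(y',s')=(y+sy',ss')$. Let $\nu_j$ give mass $1-1/T$ to $(1,1)$ and mass $1/T$ to $(1,-1)$. Thus each step moves $y$ by one unit in the direction $s$, and then reverses $s$ with probability $1/T$.

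Consider $2T$ steps. A single reversal, at step $i$, leads to $(2i,-1)$ and has probability $\gg1/T$. Exactly two reversals, at steps $i$ and $i+h$ with $1\le i,h\le T$, lead to $(-2h,1)$ and have probability $\gg1/T^2$. As $T$ is odd, every element of $G_j$ is reached with probability $\gg1/T$. This is Doeblin's condition with an absolute constant, so \eqref{tv} holds.

Let $\psi_j(y)$ be the distance from $y$ to $0$ on the cycle $\mathbb Z/T_j\mathbb Z$, and put $\phi_j(y,s)=\psi_j(y+s)-\psi_j(y)$. If $y_N^{(j)}$ is the position in the $j$th factor at time $N$, then
\[ \sum_{k=0}^{N-1}f(S_k)=\sum_ja_j\psi_j\big(y_N^{(j)}\big). \]
The right hand side has nonnegative terms, and it is at most $\sum_ja_j\min(N,T_j)\ll N^{1-\beta}=o(\sqrt N)$. Hence $\sigma=0$ by Theorem \ref{thmSQUARE}.

Finally, let $N_j=(T_j-1)/2$. With probability at least $1/2$ there is no reversal in the $j$th factor during the first $N_j$ steps. In that case the sum with $N=N_j$ is at least $a_jN_j\gg N_j^{1-\beta}$. These events are independent, so a.s.\ infinitely many of them occur.
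\end{proof}

\end{document}
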